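\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\vP}{vP}

\begin{document}

\title[Half-twists, triangular matrices, and formality]%
{Half-twists, triangular matrices, and the formality of pure virtual braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the theorem that the pure virtual
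braid groups and their upper-triangular subgroups are $1$-formal on at most
three strands, and are not even filtered-formal on four or more strands.
The first assertion comes from the braid relation for three points on a
cylinder. The second comes from one representation by $2\times 2$ triangular
matrices, and reduces to the fact that $\tanh 3h\neq 3\tanh h$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Background}
The pure virtual braid group $\vP_n$ originates in Kauffman's theory of
virtual knots \cite{Kauffman}. By work of Bardakov \cite{Bardakov}, it is
presented by generators $x_{ij}$, $1\le i\ne j\le n$, and relations
\begin{equation}
\label{eq:rels}
x_{ij}x_{ik}x_{jk}=x_{jk}x_{ik}x_{ij},\qquad x_{ij}x_{kl}=x_{kl}x_{ij},
\end{equation}
where different letters stand for different indices. The generators with
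$i<j$ span the upper pure virtual braid group, $\vP_n^+$. Bartholdi, Enriquez,
Etingof, and Rains \cite{BEER} arrived at both families of groups through the
Yang--Baxter equation.

\subsection{The formality question}
A finitely generated group is \emph{filtered-formal} if its Malcev Lie algebra
is the degree completion of its associated graded Lie algebra, and
\emph{$1$-formal} if, in addition, the latter is quadratic. Our purpose is to
give a simpler proof of the main result of Suciu and Wang in \cite{SW}.

\begin{theorem}[\cite{BEER,SW}]
\label{thm:main}
If $n\le 3$, the groups $\vP_n$ and $\vP_n^+$ are $1$-formal. If $n\ge 4$,
neither group is filtered-formal, and so neither is $1$-formal.
\end{theorem}

The two earlier proofs of non-formality that we know rely on a computer.
In \cite{BEER}, the Malcev Lie algebra of $\vP_4^+$ is compared with its
quadratic model using Magma. In \cite{SW}, the first resonance variety of
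$\vP_4^+$ is found by a primary decomposition in Macaulay2, and the Tangent Cone
Theorem of Dimca, Papadima, and Suciu \cite{DPS} is then applied. The failure
of filtered-formality is deduced there from Lee's theorem \cite{Lee} that the
associated graded Lie algebras are quadratic.

For $\vP_3$, the proof in \cite{SW} starts from a free product decomposition due
to Bardakov, Mikhailov, Vershinin, and Wu \cite{BMVW}, and identifies one factor
with the pure braid group $P_4$ modulo its center. It then invokes the
$1$-formality of $P_4$ \cite{Kohno}, along with theorems on the formality of
retracts and free products \cite{DPS,SW-formal}.

\subsection{Outline of the proof}
We use none of those results. The outside ingredients are the basic properties
of Malcev Lie algebras and of parallel transport, together with Artin's braid
relation.

In \S\ref{sect:three} we place three equally spaced points on a cylinder, and
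send $x_{ij}$ to the parallel transport of a flat connection along the
half-twist exchanging the points $i$ and $j$. The braid relation then becomes
the first relation in \eqref{eq:rels}. Proving formality by parallel transport
is the method of Chen \cite{Chen} and Kohno \cite{Kohno}, and the connection is
the well-known trigonometric Knizhnik--Zamolodchikov connection, see Etingof and
Geer \cite{EG}. Braids on a cylinder have been related to virtual braids before,
for instance by Manturov and Nikonov \cite{MN}.

In \S\ref{sect:four} we write down a representation $x_{ij}\mapsto 1+hX_{ij}$,
with $X_{ij}$ traceless upper-triangular $2\times 2$ matrices; solutions of the
Yang--Baxter equation of the shape $1+hX$ go back to Yang \cite{Yang}.
Filtered-formality would yield a second representation, with the same diagonal
entries as $\exp(hX_{ij})$, and four of the defining relations rule this out.
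The idea of testing formality by exponentiating an infinitesimal representation
is the one behind the Tangent Cone Theorem of \cite{DPS}. Here it is applied to
a single explicit point, so that no variety needs to be computed.

\section{Presentations and Malcev Lie algebras}
\label{sect:prelim}

In this section we collect three elementary lemmas. As in \cite{SW}, all Lie
algebras are defined over $\C$.

\subsection{A retraction}
Let $T_m$ be the group with generators $x_{ij}$, $1\le i<j\le m$, subject to
those relations \eqref{eq:rels} which involve only these generators. The next
observation is taken from \cite{BEER}.

\begin{lemma}
\label{lem:retract}
For $m\le n$, there is a homomorphism $\pi\colon \vP_n\to T_m$ which sends
$x_{ij}\mapsto x_{ij}$ and $x_{ji}\mapsto x_{ij}^{-1}$ for $i<j\le m$, and sends
all other generators to $1$. In particular, $\vP_n^+\cong T_n$.
\end{lemma}

\begin{proof}
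In a relation involving an index larger than $m$, at most one generator
survives, so the relation is preserved. The other commutation relations are
clearly preserved. Next, $abc=cba$ is equivalent both to $a^{-1}cb=bca^{-1}$ and
to $bac^{-1}=c^{-1}ab$. Thus, once $x_{ji}=x_{ij}^{-1}$ for all pairs, the
relation for $(i,j,k)$ is equivalent to those for $(j,i,k)$ and $(i,k,j)$, and
hence to the one with increasing indices. For $m=n$, the map $\pi$ is a left
inverse to the natural map $T_n\to\vP_n$, whose image is $\vP_n^+$.
\end{proof}

\subsection{Malcev Lie algebras}
Let $G$ be a finitely generated group, with lower central series $\Gamma_kG$.
The Lie algebra $\gr(G)=\bigoplus_k(\Gamma_kG/\Gamma_{k+1}G)\otimes\C$ is
generated in degree $1$, by the classes $\bar g$ of the elements $g\in G$.
For a finitely generated graded Lie algebra $\fg=\bigoplus_{k\ge1}\fg_k$, we
write $\widehat\fg=\prod_k\fg_k$, and we view the group $\exp\widehat\fg$ inside
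the completed enveloping algebra of $\fg$.

The Malcev Lie algebra $\fm(G)$ is a complete filtered Lie algebra, equipped
with a homomorphism $\kappa\colon G\to\exp\fm(G)$. We need two of its standard
properties \cite{Quillen68,Quillen69}. First, $\log\kappa$ induces an
isomorphism $\gr(G)\cong\gr(\fm(G))$. Second, every homomorphism
$G\to\exp\widehat\fg$ has the form $\exp(\phi)\circ\kappa$, for a filtered Lie
algebra morphism $\phi\colon\fm(G)\to\widehat\fg$.

In this notation, $G$ is filtered-formal if $\fm(G)\cong\widehat{\gr}(G)$ as
filtered Lie algebras. It is $1$-formal if $\fm(G)\cong\widehat\fh$ for some
quadratic Lie algebra $\fh$, in which case $\fh\cong\gr(G)$.

\subsection{A criterion and an obstruction}
The following lemmas are variations on the description of formality by means of
Taylor expansions, for which we refer to \cite{SW-Taylor}.

\begin{lemma}
\label{lem:criterion}
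Let $G$ be generated by $x_1,\dots,x_s$, and let $\fh$ be a quadratic Lie algebra
on generators $r_1,\dots,r_s$, whose relations are satisfied by
$\bar x_1,\dots,\bar x_s$ in $\gr(G)$. If there is a homomorphism
$Z\colon G\to\exp\widehat\fh$ such that $Z(x_i)$ has linear term $r_i$ for each
$i$, then $G$ is $1$-formal.
\end{lemma}

\begin{proof}
Write $Z=\exp(\phi)\circ\kappa$. The map $\gr(\phi)\colon\gr(G)\to\fh$ sends
$\bar x_i$ to $r_i$, and so is inverse to the morphism $r_i\mapsto\bar x_i$.
By completeness, $\phi$ is a filtered isomorphism.
\end{proof}

Let $\ft$ be the algebra of upper-triangular complex $2\times2$ matrices, and
let $h$ be a formal variable.

\begin{lemma}
\label{lem:obstruction}
Let $G$ be filtered-formal, and let $\rho\colon G\to 1+h\,\ft[[h]]$ be a
homomorphism, with $\rho(g)=1+hX_g+O(h^2)$. There is then a homomorphism
$\rho'\colon G\to 1+h\,\ft[[h]]$ of the form
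\[
\rho'(g)=\exp(hX_g+h^2N_g),
\]
where each $N_g\in\ft[[h]]$ has zero diagonal.
\end{lemma}

\begin{proof}
The group commutator of $1+h^kA+\cdots$ and $1+h^lB+\cdots$ equals
$1+h^{k+l}[A,B]+\cdots$. Hence, taking the $h^k$-term of $\rho$ on $\Gamma_kG$
defines a morphism of graded Lie algebras,
$f\colon\gr(G)\to\bigoplus_{k\ge1}h^k\ft$, with $f(\bar g)=hX_g$. In degrees
$k\ge2$, the image of $f$ is spanned by brackets, and so it consists of matrices
with zero diagonal.

Choose a filtered isomorphism $\phi\colon\fm(G)\to\widehat{\gr}(G)$. After
composing it with the completion of $\gr(\phi)^{-1}$, we may assume that
$\phi(\log\kappa(g))$ has linear term $\bar g$. Now set
$\rho'=\exp(\widehat f\circ\phi)\circ\kappa$.
\end{proof}

\section{Half-twists on a cylinder}
\label{sect:three}

We now prove the first half of Theorem \ref{thm:main}. Throughout this section,
$\{i,j,k\}=\{1,2,3\}$, and $\ii=\sqrt{-1}$.

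\subsection{A flat connection}
Let $\fh$ be the Lie algebra with six generators $r_{ij}$ and relations
\begin{equation}
\label{eq:cyb}
C_{ijk}:=[r_{ij},r_{ik}]+[r_{ij},r_{jk}]+[r_{ik},r_{jk}]
=[r_{ij}+r_{ik},\,r_{ik}+r_{jk}]=0.
\end{equation}
The equation $abc=cba$ says that $ab$ commutes with $cb$. Therefore, the classes
$\bar x_{ij}$ satisfy \eqref{eq:cyb} in $\gr(\vP_3)$.

Let $M$ be the manifold of triples $(u_1,u_2,u_3)$ of distinct points on the
cylinder $\C/\Z$, taken up to simultaneous translation. Put
$z_i=e^{2\pi\ii u_i}$, and consider the closed $1$-forms on $M$ given by
\[
\eta_{ij}=\frac{1}{2\pi\ii}\,d\log\Big(1-\frac{z_i}{z_j}\Big)
=\frac{z_i}{z_i-z_j}\,(du_i-du_j),
\qquad
\omega=\sum_{i\ne j}\eta_{ij}\,r_{ij}.
\]

\begin{lemma}
\label{lem:flat}
We have $\omega\wedge\omega=0$.
\end{lemma}

\begin{proof}
The expression
\[
\Theta=\frac{(du_i-du_j)\wedge(du_j-du_k)}{(z_i-z_j)(z_j-z_k)(z_k-z_i)}
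\]
does not depend on the order of $i,j,k$. We have $\eta_{ij}\wedge\eta_{ji}=0$
and $\eta_{ij}\wedge\eta_{jk}=z_iz_j(z_k-z_i)\,\Theta$, while
\begin{alignat*}{2}
\eta_{ij}\wedge\eta_{ik}&=z_i^2(z_k-z_j)\,\Theta
&&=\eta_{ij}\wedge\eta_{jk}-\eta_{ik}\wedge\eta_{kj},\\
\eta_{ik}\wedge\eta_{jk}&=z_iz_j(z_j-z_i)\,\Theta
&&=\eta_{ij}\wedge\eta_{jk}-\eta_{ji}\wedge\eta_{ik}.
\end{alignat*}
Comparing the coefficients of $[r_{ij},r_{ji}]$, $[r_{ij},r_{jk}]$,
$[r_{ij},r_{ik}]$, and $[r_{ik},r_{jk}]$, we find that
$\omega\wedge\omega=\sum(\eta_{ij}\wedge\eta_{jk})\,C_{ijk}$, the sum being over
the six orderings of $\{1,2,3\}$. This vanishes, by \eqref{eq:cyb}.
\end{proof}

Thus, $\omega$ is a flat connection. Its parallel transport along a path
$\gamma$ is an element
\[
H(\gamma)=1+\int_\gamma\omega+(\text{terms of degree}\ge2)\ \in\ \exp\widehat\fh
\]
which depends only on the homotopy class of $\gamma$ relative to the endpoints,
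and satisfies $H(\gamma\gamma')=H(\gamma)H(\gamma')$; see \cite{Chen}. (Modulo
terms of large degree, this is ordinary parallel transport in a nilpotent Lie
group.)

\subsection{The half-twists}
Let $p_{ijk}\in M$ be the configuration
$(u_i,u_j,u_k)=(0,\frac13,\frac23)$. Translation by $\frac13$ shows that
$p_{ijk}=p_{jki}$. Let $\gamma_{ij}$ be the counterclockwise half-twist from
$p_{ijk}$ to $p_{jik}$,
\[
u_i=\tfrac16(1-e^{\pi\ii t}),\qquad u_j=\tfrac16(1+e^{\pi\ii t}),\qquad
u_k=\tfrac23\qquad(0\le t\le1).
\]
The same translation shows that the half-twist exchanging the \emph{last} two
points of $p_{ijk}$ is the path $\gamma_{jk}$. Now start at $p_{ijk}$, and apply
the braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ in the
strip $-\frac16<\re u<\frac56$, which embeds in the cylinder. Recording which
two points are exchanged at each step, we obtain a homotopy of paths in $M$,
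\begin{equation}
\label{eq:braid}
\gamma_{ij}\gamma_{ik}\gamma_{jk}\simeq\gamma_{jk}\gamma_{ik}\gamma_{ij}.
\end{equation}

It remains to adjust the linear terms. Using the principal branch of the
logarithm, set
\[
F=\frac1{2\pi\ii}\sum_{a\ne b}\Log\Big(1-\frac{z_a}{z_b}\Big)\,r_{ab}.
\]
This function is a primitive of $\omega$ wherever no ratio $z_a/z_b$ lies on the
ray $[1,\infty)$.

\begin{lemma}
\label{lem:linear}
We have $\int_{\gamma_{ij}}\omega=F(p_{jik})-F(p_{ijk})+r_{ij}$.
\end{lemma}

\begin{proof}
Along $\gamma_{ij}$, the real parts of $u_k-u_i$ and $u_k-u_j$ stay in
$[\frac13,\frac23]$, and so the four ratios involving $z_k$ avoid the ray.
Since $u_i-u_j=-\frac13e^{\pi\ii t}$, the other two ratios are positive real
only at $t=\frac12$, when $z_j/z_i<1<z_i/z_j$. At that moment $z_i/z_j$ crosses
the ray upwards, so $\Log(1-z_i/z_j)$ jumps by $-2\pi\ii$. Hence, $F$ has a
single jump along the path, equal to $-r_{ij}$.
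\end{proof}

\subsection{Formality on at most three strands}

\begin{theorem}
\label{thm:formal}
For $n\le3$, the groups $\vP_n$ and $\vP_n^+$ are $1$-formal.
\end{theorem}

\begin{proof}
In each case we apply Lemma \ref{lem:criterion}. For $\vP_3$, set
\[
Z(x_{ij})=e^{F(p_{ijk})}\,H(\gamma_{ij})\,e^{-F(p_{jik})}.
\]
When paths are concatenated, the factors $e^{\pm F}$ at the intermediate points
cancel. Thus, by \eqref{eq:braid}, these elements satisfy the relations of
$\vP_3$. By Lemma \ref{lem:linear}, the linear term of $Z(x_{ij})$ is $r_{ij}$.

By Lemma \ref{lem:retract}, the group $\vP_3^+$ is generated by
$a=x_{12}x_{13}$, $b=x_{23}x_{13}$, and $c=x_{13}$, with the single relation
$ab=ba$. Take the Lie algebra on $r_a,r_b,r_c$ with relation $[r_a,r_b]=0$, and
send each generator $g$ to $e^{r_g}$. For $n\le2$ the groups are free, and the
same formula works with a free Lie algebra.
\end{proof}

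\section{Triangular matrices and non-formality}
\label{sect:four}

In this section we prove the second half of Theorem \ref{thm:main}.

\subsection{Triangular representations of $\vP_4^+$}
For vectors $v=(a,b)$ and $v'=(a',b')$ with entries in a commutative ring, write
\[
X(v)=\begin{pmatrix}a&b\\0&-a\end{pmatrix},\qquad v\wedge v'=ab'-a'b,
\]
so that $[X(v),X(v')]=X(0,\,2\,v\wedge v')$. Consider the following system of
equations on six vectors $v_{ij}=(a_{ij},b_{ij})$, $1\le i<j\le4$:
\begin{equation}
\label{eq:system}
\begin{gathered}
v_{12}\wedge v_{34}=v_{13}\wedge v_{24}=v_{14}\wedge v_{23}=0,\\
(v_{ij}+v_{ik})\wedge(v_{ik}+v_{jk})=0\quad\text{for } i<j<k.
\end{gathered}
\end{equation}

\begin{lemma}
\label{lem:matrices}
Let $v_{ij}\in\C[[h]]^2$. The matrices $1+hX(v_{ij})$ satisfy the relations of
$\vP_4^+$ if and only if \eqref{eq:system} holds.
\end{lemma}

\begin{proof}
The commutation relations amount to the first line of \eqref{eq:system}. Next,
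if $X_s=X(a_s,b_s)$, then
\[
X_1X_2X_3=X(a_1a_2a_3,\ a_1a_2b_3-a_1b_2a_3+b_1a_2a_3)=X_3X_2X_1.
\]
So the cubic terms cancel in the difference
\[
(1+hX_1)(1+hX_2)(1+hX_3)-(1+hX_3)(1+hX_2)(1+hX_1),
\]
which therefore equals $h^2[X_1+X_2,\,X_2+X_3]$. This gives the second line.
\end{proof}

We will use one particular solution of \eqref{eq:system}, namely,
\begin{equation}
\label{eq:solution}
v_{12}=v_{34}=(3,0),\quad v_{13}=v_{24}=(0,3),\quad
v_{14}=(3,-6),\quad v_{23}=(1,-2).
\end{equation}
The first line of \eqref{eq:system} visibly holds. The two sums in the second
line are $(3,3)$ and $(1,1)$, in some order, for the triples $123$ and $234$;
they are $(6,-6)$ and $(3,-3)$ for the triples $124$ and $134$. The next lemma
shows that the ratio $a_{12}:a_{23}=3:1$ in this solution is forced.

\begin{lemma}
\label{lem:rigid}
Suppose a solution of \eqref{eq:system} over a commutative ring has
$a_{12}=a_{34}=a_{14}=p$, $a_{23}=q$, and $a_{13}=0$, where $p$ and $b_{13}$ are
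units. Then $p=3q$.
\end{lemma}

\begin{proof}
Set $\lambda=q/p$. The first line of \eqref{eq:system} gives $v_{34}=v_{12}$ and
$v_{23}=\lambda v_{14}$. Let $e=v_{12}\wedge v_{14}$, and note that
$d=v_{13}\wedge v_{12}=v_{13}\wedge v_{14}=-p\,b_{13}$ is a unit. The equations
for the triples $134$ and $123$ read
\[
2d-e=0\quad\text{and}\quad -d+\lambda(e+d)=0.
\]
Hence $d=3\lambda d$, and so $3\lambda=1$.
\end{proof}

\subsection{Non-formality on four or more strands}

\begin{theorem}
\label{thm:nonformal}
For $n\ge4$, neither $\vP_n$ nor $\vP_n^+$ is filtered-formal.
\end{theorem}

\begin{proof}
Let $G$ be either group, and let $v_{ij}=(a_{ij},b_{ij})$ be as in
\eqref{eq:solution}. By Lemmas \ref{lem:retract} and \ref{lem:matrices}, there is
a homomorphism $\rho\colon G\to1+h\,\ft[[h]]$ with
$\rho(x_{ij})=1+hX(v_{ij})$ for $i<j\le4$.

Suppose $G$ is filtered-formal. Lemma \ref{lem:obstruction} then provides a
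representation $\rho'$ of $G$ such that, for $i<j\le 4$,
\[
\rho'(x_{ij})=\exp\big(hX(a_{ij},b'_{ij})\big),\qquad
b'_{ij}\in b_{ij}+h\,\C[[h]].
\]
Since $X(a,b)^2$ is the scalar matrix $a^2$, we have
\[
\rho'(x_{ij})=\cosh(ha_{ij})\,\big(1+hX(w_{ij})\big),\qquad
w_{ij}=\frac{\tanh(ha_{ij})}{ha_{ij}}\,(a_{ij},b'_{ij}),
\]
where the fraction is read as $1$ if $a_{ij}=0$. The scalar factors cancel from
the relations \eqref{eq:rels}. Thus, by Lemma \ref{lem:matrices}, the vectors
$w_{ij}$ solve \eqref{eq:system} over $\C[[h]]$. They satisfy the hypotheses of
Lemma \ref{lem:rigid}, with
\[
p=\frac{\tanh3h}{h}=3-9h^2+\cdots,\qquad
q=\frac{\tanh h}{h}=1-\frac{h^2}{3}+\cdots,
\]
since $b'_{13}=3+\cdots$ is a unit. But $p\ne3q$, a contradiction.
\end{proof}

Theorems \ref{thm:formal} and \ref{thm:nonformal} together establish
Theorem \ref{thm:main}.

\begin{remark}
The contradiction already occurs in a small quotient of $G$. The representation
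$\rho$ has metabelian image, and it is trivial on $\Gamma_5G$ modulo $h^5$.
Running the same proof over $\C[h]/(h^5)$ gives \eqref{eq:system} for the vectors
$w_{ij}$ modulo $h^3$, where we still have $p-3q=-8h^2\ne0$. Hence, for $n\ge4$,
the quotient $G/N$ fails to be filtered-formal for every normal subgroup $N$ of
$G$ contained in $G''\,\Gamma_5G$. This agrees with the Magma computation in
\cite{BEER}, which detected non-formality modulo terms of degree $5$.
\end{remark}

\end{document}
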